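\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tR}{\tilde R}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bc}{\mathbf{c}}

\title{Near Optimal Pricing in Vehicle Sharing Networks\\ with Finite Docks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pricing in station-based vehicle sharing, where a trip needs a vehicle at its origin and a free dock at its destination. With unlimited parking, static prices have a guarantee that holds on every network and depends only on the number of vehicles per station. To our knowledge, no such guarantee was known for any policy with finite docks, where blocking destroys the product form. We settle this question in the standard model with instantaneous trips. Let $a$ be the largest integer such that the fleet can be placed with at least $a$ vehicles and $a$ free docks at every station. We present a policy that prices each trip using only the stocks at its two ends and earns a $1-O(1/a)$ fraction of the fluid bound, for every network and all concave rewards. No policy has a better worst-case order. For smooth, strongly concave rewards with slack in demand, we determine the optimal loss on each network up to constant factors. It is $O(1/a^2)$ per trip, which improves on the known bounds even when parking is unlimited. Finally, we show that the static fluid prices can earn an arbitrarily small fraction of the optimum, for every common dock capacity $K\ge2$.
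\end{abstract}

\section{Introduction}
Bike sharing and one-way car sharing systems move a fixed fleet among stations, and every ride changes what the operator can offer next. Prices and incentives are the main tools for keeping such a system in balance. A station can fail its customers in two ways: it can run out of vehicles, or it can run out of docks. The first failure is well understood. With $n$ stations, $m$ vehicles and unlimited parking, the static prices given by a fluid relaxation earn at least an $m/(m+n-1)$ fraction of the optimum \citep{WJ,BFL}. This guarantee requires nothing of the network. It stays close to one for a city of any size and any pattern of demand, provided that there are enough vehicles per station.

The second failure is much harder to handle. The guarantee above comes from a product-form stationary distribution, which is generally lost when full stations block trips. The goal of this paper is to determine whether a guarantee of the same kind is possible with finite docks, and how strong it can be.

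We consider Poisson requests on an arbitrary directed graph of stations, each with its own capacity. The operator may base prices on the current stocks, and it maximizes a long-run average reward such as revenue, welfare or throughput.

\subsection{Main Contributions}
Our bounds are stated in terms of the \emph{margin} $a$, the number of vehicles and of free docks that can be provided at all stations at once. A half-full system with $K$ docks per station has $a=\lfloor K/2\rfloor$.

We first present a local pricing policy that earns at least
\[
\frac{a}{a+5}\cdot\frac{2a}{2a+3}\;\ge\;1-\frac{13}{2a}
\]
times the fluid bound on every instance (Theorem~\ref{thm:main}). For every choice of capacities and fleet size, there is an instance on which all policies lose a $1/(2a+3)$ fraction (Theorem~\ref{thm:lb1}). Thus the worst-case loss is $\Theta(1/a)$. The policy multiplies each fluid rate by a factor that depends on the stocks at the two ends of the trip. We choose the factor so that the controlled system has a product form in spite of blocking. The main difficulty is that the factor must never exceed one, since there may be no additional demand to attract, while its mean must be $1-O(1/a)$.

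We then consider smooth, strongly concave rewards. We show that the optimal loss on each network is within constant factors of the value of a separable stock allocation problem (Corollary~\ref{cor:char}). The network enters this problem only through the total flow at each station. In particular, the loss per trip is $O(1/a^2)$. With unlimited parking this is $O((n/m)^2)$, whereas the static fluid prices lose a fraction of order $n/m$.

Lastly, we show that the classical guarantee cannot be recovered by a better analysis of the classical policy. For every $K\ge2$, there are half-full networks with $K$ docks per station on which the static fluid prices earn almost nothing (Theorem~\ref{thm:static}).

\subsection{Literature Review}
Our work relates to static pricing, dynamic pricing, and networks with blocking.

\subsubsection{Static Pricing.}
\citet{WJ} proved the $m/(m+n-1)$ guarantee for throughput. \citet{BFL} extended it to concave rewards and other controls, and also treated travel times. Our model is their basic model with station capacities added. \citet{BS} improved the bound with travel times. Recently, \citet{ES} found the tight ratio between the best static and dynamic policies, which is $m/(m+\min\{m,n\}-1)$ for instantaneous trips. All of these results assume unlimited parking.

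\subsubsection{Dynamic Pricing.}
The closest guarantee that allows finite capacities is due to \citet{KQ}. Their mirror backpressure policy has a steady-state gap of $O(1/m)$ on a fixed network, and it does not need to know the demand rates. However, the constants and the required fleet size depend on the number of stations and on the connectivity of demand. The result therefore does not cover a growing network with a fixed number of docks per station. \citet{BBC} let the network grow, and prove asymptotic optimality of a Lagrangian policy for hub-and-spoke networks.

Small price adjustments are known to have a second-order cost in a single queue \citep{KR}, in two-sided queues \citep{VCM}, and for a reusable resource \citep{BMZ}. Our proofs for smooth rewards use a step found in \citet{VCM}: expand the reward around the fluid optimum, and dispose of the linear term using the fact that stationary mean rates are fluid feasible.

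\subsubsection{Networks with Blocking.}
\citet{FG} analyze homogeneous bike sharing systems with finite docks in a mean-field limit. \citet{FT} study capacitated models in which rerouting restores a product form, and note that the stationary distribution under simple blocking is unknown. \citet{CT} identified the particle systems, called misanthrope processes, whose rates depend on both ends of a jump and which have product stationary measures. \citet{FGS} extend this theory and construct rates for a prescribed marginal. The stationarity argument in Lemma~\ref{lem:pf} is the classical one from this literature. What we add is a choice of rates that are at most one and have mean close to one, together with an averaging construction for unequal stations.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $t^+=\max\{t,0\}$. Convolution on $\Z$ is denoted by $*$, and fluid quantities carry a tilde. We use two standard facts.
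\begin{enumerate}
\item[(F1)] A convolution of even, log-concave mass functions on $\Z$ is even and log-concave, and hence nonincreasing in $|z|$.
\item[(F2)] (Chebyshev.) For a real random variable $Y$, the covariance of $f(Y)$ and $g(Y)$ is nonnegative if $f$ and $g$ are monotone in the same direction, and nonpositive if they are monotone in opposite directions.
\end{enumerate}

\section{Model}
\textbf{Stations.} There are $n\ge2$ stations and $m$ vehicles. Station $i$ has $K_i\in\{1,2,\dots\}\cup\{\infty\}$ docks, and $m\le\sum_iK_i$. The state space is
\[
\mathcal S=\Big\{\bx\in\Z^n:\ 0\le x_i\le K_i\ \ \forall i\in[n],\ \ \sum_ix_i=m\Big\}.
\]
We write $\sigma_i(t)=\min\{t,K_i-t\}$ for the distance of a stock level $t$ from the nearer limit.

\begin{definition}[Margin]
The margin of the system is $a=\lfloor\bar a\rfloor$, where
\[
\bar a=\min\Big\{\frac{\min_iK_i}{2},\ \frac mn,\ \frac{\sum_iK_i-m}{n}\Big\}.
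\]
\end{definition}
Equivalently, $a$ is the largest integer for which some $\bc\in\mathcal S$ has $\sigma_i(c_i)\ge a$ for all $i$.

\textbf{Customers.} The set $E$ of trips consists of ordered pairs of distinct stations. Requests for trip $e=(i,j)$ arrive as an independent Poisson process of rate $\phi_e>0$. By choosing a price, the operator selects the rate $\lambda_e\in[0,\phi_e]$ of accepted requests, and it earns reward at rate $r_e(\lambda_e)$. Each accepted request instantly moves a vehicle from $i$ to $j$. We assume that $r_e$ is continuous and concave with $r_e(0)=0$. This covers throughput, welfare, and revenue under regular valuations.

\textbf{Policies.} A policy specifies a rate $\lambda_e(\bx)\in[0,\phi_e]$ for each trip and state, subject to
\begin{equation}\label{eq:block}
\lambda_{ij}(\bx)=0\quad\text{if }x_i=0\text{ or }x_j=K_j.
\end{equation}
The state is then a finite continuous-time Markov chain. The operator also chooses the initial placement of the fleet, possibly at random. Accordingly, we regard a policy $\pi$ as a rate function together with one of its stationary distributions, and we write $\bX$ for a state with that distribution.

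\textbf{Objective.} The reward of a policy and the optimal reward are
\[
R(\pi)=\sum_{e\in E}\E\,r_e(\lambda_e(\bX)),\qquad R^\star=\sup_\pi R(\pi).
\]

\section{A Fluid Model and a Product Form}\label{sec:fluid}
A vector indexed by trips is \emph{balanced} if inflow equals outflow at every station. The fluid problem is
\begin{equation}\label{eq:fluid}
\tR=\max\Big\{\sum_er_e(\lambda_e):\ \lambda\text{ is balanced},\ 0\le\lambda_e\le\phi_e\ \ \forall e\in E\Big\}.
\end{equation}
We fix an optimal solution $\tl$ and denote by $\Lambda_i$ its total flow out of station $i$. Note that $\tR\ge0$. The following bound is that of \citet{BFL}, and capacities do not affect it.

\begin{proposition}\label{prop:fluid}
Under any policy, $(\E\lambda_e(\bX))_{e\in E}$ is feasible in \eqref{eq:fluid}. Consequently, $R^\star\le\tR$.
\end{proposition}
\begin{proof}
Each $X_i$ has zero mean drift in steady state, so the mean rates are balanced. The bound follows from Jensen's inequality.
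\end{proof}

We now construct the factor by which our policies multiply the fluid rates. For an integer $k\ge0$ and $z\in\Z$, let $d=d(z)=(k+1-|z|)^+$ and define
\begin{equation}\label{eq:wh}
w_k(z)=\frac{d(d+1)}{2\Gamma_k},\qquad h_k(z)=\operatorname{sgn}(z)\frac{2d}{(d+1)^2},\qquad\Gamma_k=\frac{(k+1)(k+2)(2k+3)}{6},
\end{equation}
with $\operatorname{sgn}(0)=0$. Then $w_k$ is an even, log-concave mass function on $\{-k,\dots,k\}$. It will govern the deviation of a stock from its target. For $x,y\in\Z$, let
\begin{equation}\label{eq:J}
J_k(x,y)=\sum_{l\ge0}w_k(x+l)\,w_k(y-l)\,\big[h_k(x+l)-h_k(y-l)\big],
\end{equation}
and for $|x|,|y|\le k$ let $b_k(x,y)=J_k(x,y)/(w_k(x)w_k(y))$. By construction,
\begin{equation}\label{eq:grad}
J_k(x,y)-J_k(x+1,y-1)=w_k(x)w_k(y)\big[h_k(x)-h_k(y)\big].
\end{equation}
The table $b_k$ does not depend on the network, and \eqref{eq:grad} computes it in $O(k^2)$ operations.

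\begin{lemma}\label{lem:b}
Let $k\ge1$. Then $0\le b_k\le1$, and $J_k(x,y)=0$ unless $-k<x\le k$ and $-k\le y<k$.
\end{lemma}

To let different stations use different amounts of room, we add independent noise to the deviations. Fix $k\ge1$, a target $\bc\in\mathcal S$, and integers $a_i$ with $k\le a_i\le\sigma_i(c_i)$. Let $V_i\sim w_k$ and $U_i\sim w_{a_i-k}$, $i\in[n]$, be independent, and put $Z_i=V_i+U_i$. For $i\ne j$, $|x|\le a_i$ and $|y|\le a_j$, define
\[
b_{ij}(x,y)=\E\big[b_k(V_i,V_j)\mid Z_i=x,\ Z_j=y\big].
\]
Given a vector $\mu$ that is feasible in \eqref{eq:fluid}, the \emph{local policy} uses the rates
\begin{equation}\label{eq:policy}
\lambda_{ij}(\bx)=\mu_{ij}\,b_{ij}(x_i-c_i,\ x_j-c_j)
\end{equation}
on the box $\{\bx\in\mathcal S:|x_l-c_l|\le a_l\ \forall l\}$. States outside the box are never visited, and we set the rates there to zero. The variables $V_i$ and $U_i$ serve only to define the table $b_{ij}$.

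\begin{lemma}\label{lem:pf}
The local policy is feasible and never leaves the box. The law of $\bc+\mathbf Z$ conditioned on $\sum_lZ_l=0$ is stationary for it. Under this law, $\E\,b_{ij}(Z_i,Z_j)$ is the same for all pairs $i\ne j$.
\end{lemma}

The reason is visible in \eqref{eq:grad}. The net probability flow caused by a trip is the difference of a term for its origin and a term for its destination, and these differences cancel over a balanced vector. We always equip the local policy with this stationary law. Both lemmas are proved in Appendix~\ref{app:pf}.

\section{Near Optimality of Local Pricing}
\subsection{Concave Rewards}
Choose a target with $\sigma_i(c_i)\ge a$ for all $i$, and take $k=a_i=a$ and $\mu=\tl$. Then $U_i=0$, and the policy is
\begin{equation}\label{eq:simple}
\lambda_{ij}(\bx)=\tl_{ij}\,b_a(x_i-c_i,\ x_j-c_j).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
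On every instance with margin $a\ge1$, the policy $\pi$ given by \eqref{eq:simple} satisfies
\[
R(\pi)\ \ge\ \frac{a}{a+5}\cdot\frac{2a}{2a+3}\,\tR\ \ge\ \Big(1-\frac{13}{2a}\Big)\tR .
\]
\end{theorem}
\begin{proof}[Proof sketch]
Since $b_a\in[0,1]$, concavity shows that each trip earns at least its fluid reward times the mean of $b_a$. By Lemma~\ref{lem:pf}, this mean depends only on $a$ and $n$. The next lemma bounds it uniformly in $n$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $k\ge1$ and $n\ge2$, and let $V_1,\dots,V_n$ be independent with law $w_k$. Then
\[
\tau_k:=\E\,b_k(V_1,V_2)\ge\frac{2k(k+2)}{(k+5)(2k+3)},\qquad\E\Big[b_k(V_1,V_2)\ \Big|\ \sum_lV_l=0\Big]\ge\frac{k}{k+2}\,\tau_k .
\]
\end{lemma}
The proofs are in Appendix~\ref{app:main}. With unlimited parking, Theorem~\ref{thm:main} has the same order as the $m/(m+n-1)$ guarantee, with a worse constant.

\subsection{Smooth Rewards}
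If rewards are smooth and demand can be raised above its fluid level, we can do much better. Let $\Phi_i$ be the sum of $\phi_e$ over all trips that start or end at $i$.

\begin{assumption}\label{as:curv}
Each $r_e$ is twice continuously differentiable, and $2\ell\le-\phi_e\,r_e''\le2L$ on $[0,\phi_e]$ for constants $0<\ell\le L$.
\end{assumption}
For example, revenue under valuations uniform on $[0,v_e]$ satisfies this with $\ell=\min_ev_e$ and $L=\max_ev_e$.

\begin{assumption}\label{as:slack}
There are $\delta\in(0,1]$ and $\theta>0$ such that $(1+\delta)\tl_e\le\phi_e$ for all $e$, and $\Lambda_i\ge\theta\Phi_i$ for all $i$.
\end{assumption}
In words, the fluid prices leave some demand unserved on every trip, and they serve a positive share of the traffic at every station. The upper bound on the loss uses only $L$ and $\delta$, and the lower bound uses only $\ell$ and $\theta$. Both bounds involve the stock allocation problem
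\begin{equation}\label{eq:G}
G=\min\Big\{\sum_i\frac{\Lambda_i}{(1+\sigma_i(c_i))^2}:\ \bc\in\mathbb R^n,\ 0\le c_i\le K_i,\ \sum_ic_i=m\Big\}.
\end{equation}
Note that $G\le\sum_i\Lambda_i/(a+1)^2$, where $\sum_i\Lambda_i$ is the total fluid rate of trips.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ such that, under Assumptions~\ref{as:curv} and~\ref{as:slack} and for $a\ge4\lceil5/\delta\rceil$, some local policy $\pi$ satisfies $\tR-R(\pi)\le CL\delta^{-2}G$.
\end{theorem}
\begin{proof}[Proof sketch]
We keep $k=\lceil5/\delta\rceil$ fixed, take $\mu=\tl/\tau_k$, and let each $a_i$ be as large as the target allows. The linear term of the loss then vanishes. When $a_i$ is large, $Z_i$ reveals little about $V_i$, so $b_{ij}$ is nearly constant. The next lemma quantifies this and bounds the quadratic term.
\end{proof}

\begin{lemma}\label{lem:var}
Suppose that $a_l\ge2k$ for all $l$. Under the stationary law of Lemma~\ref{lem:pf},
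\[
\E\big(b_{ij}(Z_i,Z_j)-\tau_k\big)^2\le1536\,k^2\Big(\frac1{(a_i+2)^2}+\frac1{(a_j+2)^2}\Big).
\]
\end{lemma}
The proofs are in Appendix~\ref{app:smooth}. We have not tried to optimize the constants.

\section{Lower Bounds}
We now show that neither order of loss can be improved by any policy, local or not. Both bounds follow from one observation: a stock whose mean is close to a limit forces the rates at that station to fluctuate. We write $e\ni i$ if trip $e$ starts or ends at $i$.

\begin{lemma}\label{lem:fluct}
Under any policy and for every station $i$, with $s_i=\sigma_i(\E X_i)$,
\[
\sum_{e\ni i}\E\big|\lambda_e(\bX)-\tl_e\big|\ \ge\ \frac{2\Lambda_i}{2s_i+1}.
\]
\end{lemma}

\begin{theorem}\label{thm:lb1}
Fix any $n$, $m$ and $(K_i)$. On the directed cycle with $\phi_e=1$ and $r_e(\lambda)=\lambda$, we have $R^\star\le\big(1-\frac1{2a+3}\big)\tR$.
\end{theorem}

For smooth rewards, the lower bound holds on every network.

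\begin{theorem}\label{thm:lb2}
Under Assumptions~\ref{as:curv} and~\ref{as:slack}, $\tR-R^\star\ge\frac12\ell\theta G$.
\end{theorem}

Combining the upper and lower bounds gives the following characterization. The proofs for this section are in Appendix~\ref{app:lb}.

\begin{corollary}\label{cor:char}
Under the hypotheses of Theorem~\ref{thm:smooth}, $\tR-R^\star=\Theta(G)$, with constants that depend only on $\ell,L,\delta$ and $\theta$. If parking is unlimited, then
\[
\tR-R^\star=\Theta\Big(\frac{(\sum_i\Lambda_i^{1/3})^3}{m^2}\Big).
\]
\end{corollary}

\section{Failure of Static Fluid Prices}
The \emph{static fluid policy} uses the rate $\tl_e$ whenever \eqref{eq:block} permits. This is the policy of \citet{WJ} and \citet{BFL}. One might expect it to remain near optimal when stations are large and half full. In fact, it has no positive guarantee.

\begin{theorem}\label{thm:static}
For every $K\ge2$ and $\varepsilon>0$, there is an instance with $K_i=K$ for all $i$, $m=\lfloor nK/2\rfloor$, linear rewards and a unique fluid optimum, on which $\tR>0$ and the static fluid policy earns at most $\varepsilon\tR$.
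\end{theorem}
\begin{proof}[Proof sketch]
Blocking correlates the stocks of neighboring stations. We show that, as a result, a triangle with a slight circulation holds one of its stations at a lower level than the station to which the triangle is attached. A chain of such triangles, on separated time scales, leaves its last station almost always empty. We place nearly all of the reward on a trip out of that station. The full proof is in Appendix~\ref{app:static}.
\end{proof}
These instances have margin $\lfloor K/2\rfloor$, so the policy \eqref{eq:simple} earns a $1-O(1/K)$ fraction of $\tR$ on them.

\section{Conclusion}
We showed that finite docks do not rule out a guarantee that holds on every network. The worst-case loss is $\Theta(1/a)$ for concave rewards, and the loss on each smooth instance is $\Theta(G)$. Prices that depend on two stock levels attain both orders, while the static fluid prices can fail completely.

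Our results assume instantaneous trips and known, stationary demand, and we do not treat travel times. We also leave open the best constant in Theorem~\ref{thm:main}, and whether static prices other than the fluid ones have a guarantee that is independent of the network.

\appendix
\section{Product Form}\label{app:pf}
We drop the subscript $k$ from $w,h,J,b$ and $\Gamma$ when no confusion can arise.

\subsection{Proof of Lemma~\ref{lem:b}}
If the sum in \eqref{eq:J} is taken over all $l\in\Z$, it vanishes, because the substitution $l\mapsto y-x-l$ changes its sign. The terms with $l<0$ add up to $-J(y+1,x-1)$. Hence
\begin{equation}\label{eq:sym}
J(x,y)=J(y+1,x-1).
\end{equation}
By \eqref{eq:J}, $J(x,y)=0$ if $x>k$ or $y<-k$. By \eqref{eq:sym}, it also vanishes if $y\ge k$ or $x\le-k$. This proves the second claim.

For $0\le z\le k$, let $\rho(z)=w(z+1)/w(z)=(d-1)/(d+1)$. This ratio is decreasing and lies in $[0,1)$. For $1\le z\le k$ we have $h(z)=(1-\rho(z)^2)/2$, so $h$ is odd and nondecreasing on $\{-k,\dots,k\}$. We claim that
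\begin{equation}\label{eq:key}
0\le h(x)-h(y)\le1-\frac{w(x+1)w(y-1)}{w(x)w(y)}\qquad\text{for }-k\le y<x\le k.
\end{equation}
The statement is invariant under $(x,y)\mapsto(-y,-x)$, so we may assume $x\ge1$. If $y\le0$, then $w(y-1)/w(y)=\rho(|y|)$ and
\[
h(x)-h(y)\le1-\frac{\rho(x)^2+\rho(|y|)^2}{2}\le1-\rho(x)\rho(|y|).
\]
If $y\ge1$, then $w(y-1)/w(y)=1/\rho(y-1)$ and
\[
h(x)-h(y)=\frac{\rho(y)^2-\rho(x)^2}{2}\le\rho(y)-\rho(x)\le\rho(y-1)-\rho(x)\le1-\frac{\rho(x)}{\rho(y-1)}.
\]
This proves \eqref{eq:key}.

Let $-k\le y<x\le k$ and $T_l=w(x+l)w(y-l)$. By \eqref{eq:key}, the $l$th term of \eqref{eq:J} lies between $0$ and $T_l-T_{l+1}$. Summing gives $0\le J(x,y)\le w(x)w(y)$. If instead $-k<x\le y<k$, then \eqref{eq:sym} and log-concavity give
\[
0\le J(x,y)\le w(y+1)w(x-1)\le w(x)w(y).
\]
In the remaining cases, $J(x,y)=0$. \qed

\subsection{Proof of Lemma~\ref{lem:pf}}
Let $u_i=w_{a_i-k}$. The law $W_i=w*u_i$ of $Z_i$ is positive exactly on $\{-a_i,\dots,a_i\}$. On that set, put $h_i=((wh)*u_i)/W_i$. For $x,y\in\Z$, define
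\[
J_{ij}(x,y)=\sum_{s,t}u_i(s)\,u_j(t)\,J(x-s,y-t).
\]
For $|x|\le a_i$ and $|y|\le a_j$, this equals $W_i(x)W_j(y)b_{ij}(x,y)$. By Lemma~\ref{lem:b}, $0\le b_{ij}\le1$, and $J_{ij}(x,y)=0$ unless $-a_i<x\le a_i$ and $-a_j\le y<a_j$. So the chain stays in the box. Since $a_l\le\sigma_l(c_l)$ for all $l$, the policy also satisfies \eqref{eq:block}.

Averaging \eqref{eq:grad} over $u_i$ and $u_j$ gives, for $|x|\le a_i$ and $|y|\le a_j$,
\[
J_{ij}(x,y)-J_{ij}(x+1,y-1)=W_i(x)W_j(y)\big[h_i(x)-h_j(y)\big].
\]
Give the state $\bc+\mathbf z$ of the box the weight $\prod_lW_l(z_l)$. The flow out of this state minus the flow into it is
\begin{align*}
&\sum_{(i,j)\in E}\mu_{ij}\big[J_{ij}(z_i,z_j)-J_{ij}(z_i+1,z_j-1)\big]\prod_{l\ne i,j}W_l(z_l)\\
&\qquad=\prod_lW_l(z_l)\sum_{(i,j)\in E}\mu_{ij}\big[h_i(z_i)-h_j(z_j)\big].
\end{align*}
The last sum is zero because $\mu$ is balanced. This proves stationarity.

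Finally, the pairs $(V_l,U_l)$ are independent, so $b_{ij}(Z_i,Z_j)=\E[b(V_i,V_j)\mid\mathbf Z]$. Its stationary mean is therefore $\E[b(V_i,V_j)\mid\sum_lV_l+\sum_lU_l=0]$. The $V_l$ remain exchangeable under this conditioning, so the mean does not depend on the pair. \qed

\section{Proof of Theorem~\ref{thm:main}: Concave Rewards}\label{app:main}
\subsection{Proof of Lemma~\ref{lem:mean}}
Multiply \eqref{eq:grad} by $x$ and sum along a line $x+y=s$. This gives
\begin{equation}\label{eq:parts}
\sum_{x+y=s}J(x,y)=\sum_{x+y=s}w(x)w(y)\,x\,\big[h(x)-h(y)\big].
\end{equation}
Thus $b(V_1,V_2)$ and $V_1[h(V_1)-h(V_2)]$ have the same conditional mean given $V_1+V_2$. In the sums below, $d=k+1-z$.

\emph{Step 1 (Unconditional mean).} By \eqref{eq:parts} and $\E V_1=0$,
\begin{equation}\label{eq:tau}
\tau_k=\E[V_1h(V_1)]=\frac1\Gamma\sum_{z=1}^{k}z\,\frac{2d^2}{d+1}.
\end{equation}
We have $\sum_{z=1}^kzd=k(k+1)(k+2)/6$ and $\sum_{z=1}^kz(d+1)=k(k+1)(k+5)/6$. By Cauchy--Schwarz,
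\[
\tau_k\ge\frac2\Gamma\cdot\frac{\big(\sum_{z=1}^kzd\big)^2}{\sum_{z=1}^kz(d+1)}=\frac{2k(k+2)}{(k+5)(2k+3)}.
\]

\emph{Step 2 (A formula for the conditional mean).} Denote the conditional mean by $\bar\tau$. Let $\psi=w^{*(n-1)}$ and $p_s=w^{*n}(s)$. Given $\sum_lV_l=0$, the variable $V_1$ has law $w\psi/p_0$, and the conditional mean of $V_1$ given $V_2$ is $-V_2/(n-1)$. Hence \eqref{eq:parts} yields
\begin{equation}\label{eq:taubar}
\bar\tau=\frac n{n-1}\,\E\Big[V_1h(V_1)\ \Big|\ \sum_lV_l=0\Big]=\frac{n}{(n-1)p_0\Gamma}\sum_{z=1}^{k+1}z\,\frac{2d^2}{d+1}\,\psi(z).
\end{equation}
Given $\sum_lV_l=1$, the sum $V_2+\dots+V_n$ has mean $(n-1)/n$. Since $w$ and $\psi$ are even,
\begin{equation}\label{eq:p1}
\frac{n-1}{n}\,p_1=\sum_{z\ge1}z\big[w(z-1)-w(z+1)\big]\psi(z)=\frac1\Gamma\sum_{z=1}^{k+1}z(2d+1)\psi(z).
\end{equation}
Direct summation gives $\sum_{z=1}^{k+1}z(2d+1)=\Gamma$. So we can define a random variable $Y$ on $\{1,\dots,k+1\}$ by $\PP(Y=z)=z(2d+1)/\Gamma$. Let $f(z)=\frac{d}{d+1}\cdot\frac{2d}{2d+1}$. Then \eqref{eq:tau}, \eqref{eq:taubar} and \eqref{eq:p1} give
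\[
\tau_k=\E f(Y),\qquad\bar\tau=\frac{p_1}{p_0}\cdot\frac{\E[f(Y)\psi(Y)]}{\E\,\psi(Y)}.
\]

\emph{Step 3 (Bounding the two factors).} The function $f$ is decreasing in $z$, and $\psi$ is nonincreasing on the positive integers by (F1). By (F2), the second factor is at least $\tau_k$. For the first factor, write
\[
p_0=\sum_zw(z)\psi(z),\qquad p_1=\sum_z\frac{w(z-1)+w(z+1)}2\,\psi(z).
\]
For $z\ne0$, the average in the second sum is at least $w(z)$, because $w$ is convex on each half-line. For $z=0$, it equals $w(1)=\frac{k}{k+2}w(0)$. Therefore $p_1/p_0\ge k/(k+2)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Concavity and $r_e(0)=0$ give $r_e(t\tl_e)\ge t\,r_e(\tl_e)$ for $t\in[0,1]$. By Lemmas~\ref{lem:b} and~\ref{lem:pf}, $R(\pi)\ge\bar\tau\sum_er_e(\tl_e)=\bar\tau\tR$, where $\bar\tau$ is the conditional mean above with $k=a$. By Lemma~\ref{lem:mean},
\[
\bar\tau\ge\frac{a}{a+5}\cdot\frac{2a}{2a+3}\ge1-\frac5a-\frac3{2a}.
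\]
Since $\tR\ge0$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:smooth}: Smooth Rewards}\label{app:smooth}
\subsection{Proof of Lemma~\ref{lem:var}}
We use $u_i$ and $W_i$ from the proof of Lemma~\ref{lem:pf}. For $|x|\le a_i$, let $D=D_i(x)=a_i+1-|x|\ge1$. For $|v|\le k$, the value of $d$ that defines $u_i(x-v)$ in \eqref{eq:wh} lies between $(D-2k)^+$ and $D$. Hence
\begin{equation}\label{eq:ratio}
\max_{|v|\le k}u_i(x-v)\le\frac{D^2}{\Gamma_{a_i-k}},\qquad\frac{\min_{|v|\le k}u_i(x-v)}{\max_{|v|\le k}u_i(x-v)}\ge\Big(\frac{(D-2k)^+}{D}\Big)^2\ge1-\frac{4k}D.
\end{equation}
The second bound gives $\PP(V_i=v\mid Z_i=x)\ge(1-4k/D)\,w_k(v)$ for all $v$. So this conditional law is within total variation distance $4k/D$ of $w_k$. Given $Z_i$ and $Z_j$, the variables $V_i$ and $V_j$ are independent. As $0\le b_k\le1$, we obtain
\begin{equation}\label{eq:tv}
|b_{ij}(x,y)-\tau_k|\le\frac{4k}{D_i(x)}+\frac{4k}{D_j(y)}.
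\end{equation}

The stationary law of $Z_i$ is proportional to $W_i\Psi_i$, where $\Psi_i$ is the convolution of the $W_l$ with $l\ne i$. By (F1), $\Psi_i$ is nonincreasing in $|x|$, whereas $D_i^{-2}$ is increasing in $|x|$. By (F2), the first bound in \eqref{eq:ratio}, and $a_i-k\ge a_i/2$, the stationary mean satisfies
\[
\E\,D_i(Z_i)^{-2}\le\sum_{|x|\le a_i}\frac{W_i(x)}{D_i(x)^2}\le\frac{2a_i+1}{\Gamma_{a_i-k}}\le\frac{24(2a_i+1)}{(a_i+2)(a_i+3)(a_i+4)}\le\frac{48}{(a_i+2)^2}.
\]
The square of the right side of \eqref{eq:tv} is at most $32k^2(D_i^{-2}+D_j^{-2})$. Taking expectations proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}}
Let $k=\lceil5/\delta\rceil\le6/\delta$. By Lemma~\ref{lem:mean}, $\tau_k\ge k/(k+5)\ge1/(1+\delta)\ge1/2$. So $\mu=\tl/\tau_k$ is feasible in \eqref{eq:fluid} by Assumption~\ref{as:slack}.

\emph{Step 1 (Target).} Let $\bc'$ attain the minimum in \eqref{eq:G}, and let $\bc''\in\mathcal S$ have $\sigma_i(c_i'')\ge a\ge4k$ for all $i$. By concavity of $\sigma_i$, their average has margin at least $\sigma_i(c_i')/2+2k$ at station $i$. Round each coordinate of the average up or down, preserving the sum, to obtain $\bc\in\mathcal S$. Put $a_i=\sigma_i(c_i)$. Rounding changes a margin by less than one, and $a_i$ is an integer. Hence $a_i\ge2k$ and $a_i+2\ge(1+\sigma_i(c_i'))/2$. It follows that
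\begin{equation}\label{eq:4G}
\sum_i\frac{\Lambda_i}{(a_i+2)^2}\le4G.
\end{equation}
Let $\pi$ be the local policy \eqref{eq:policy} with these parameters.

\emph{Step 2 (Loss).} By Taylor's theorem and Assumption~\ref{as:curv},
\[
\tR-R(\pi)\le-\sum_er_e'(\tl_e)\big(\E\lambda_e(\bX)-\tl_e\big)+L\sum_e\frac{\E(\lambda_e(\bX)-\tl_e)^2}{\phi_e}.
\]
By Lemma~\ref{lem:pf}, the vector of mean rates is a multiple of $\tl$. The vector $t\tl$ is feasible for all $t\in[0,1+\delta]$ and optimal at $t=1$, so $\sum_er_e'(\tl_e)\tl_e=0$. Thus the first sum vanishes. For the second sum, we use $\tl_e\le\phi_e$, $\tau_k\ge1/2$, Lemma~\ref{lem:var} and \eqref{eq:4G}:
\begin{align*}
\tR-R(\pi)&\le4L\sum_{(i,j)\in E}\tl_{ij}\,\E\big(b_{ij}(Z_i,Z_j)-\tau_k\big)^2\\
&\le12288\,Lk^2\sum_i\frac{\Lambda_i}{(a_i+2)^2}\ \le\ 49152\,Lk^2G.
\end{align*}
Since $k\le6/\delta$, the proof is complete. \qed

\section{Proofs of the Lower Bounds}\label{app:lb}
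\subsection{Proof of Lemma~\ref{lem:fluct}}
Let $p$ be the law of $X_i$. Write the total rates into and out of station $i$ in state $\bX$ as $\Lambda_i+\Delta^{\rm in}$ and $\Lambda_i+\Delta^{\rm out}$. In steady state, $X_i$ moves from $x$ to $x+1$ as often as it moves back. So for every $x\in\Z$,
\[
\Lambda_i\,p(x)+\E\big[\Delta^{\rm in}\mathbf 1\{X_i=x\}\big]=\Lambda_i\,p(x+1)+\E\big[\Delta^{\rm out}\mathbf 1\{X_i=x+1\}\big].
\]
Rearranging, taking absolute values and summing over $x$, we get
\[
\sum_{e\ni i}\E|\lambda_e(\bX)-\tl_e|\ge\E|\Delta^{\rm in}|+\E|\Delta^{\rm out}|\ge\Lambda_i\sum_x|p(x+1)-p(x)|\ge2\Lambda_i\max_xp(x).
\]
Adding an independent uniform variable on $[0,1]$ to $X_i$ gives a nonnegative variable with density at most $\max p$. Its mean is therefore at least $1/(2\max p)$, that is, $\max p\ge1/(2\E X_i+1)$. If $K_i<\infty$, the same argument applies to $K_i-X_i$. Hence $\max p\ge1/(2s_i+1)$. \qed

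\subsection{Proof of Theorem~\ref{thm:lb1}}
Here $\tl_e=1$, $\Lambda_i=1$ and $\tR=n$. Under any policy, balance forces all trips on the cycle to have the same mean rate $q$, and the reward is $nq$. Lemma~\ref{lem:fluct} gives $1-q\ge1/(2s_i+1)$ for every $i$. We have $s_i\le K_i/2$, $\sum_is_i\le m$ and $\sum_is_i\le\sum_iK_i-m$. So $\min_is_i\le\bar a<a+1$, and therefore $1-q\ge1/(2a+3)$. \qed

\subsection{Proof of Theorem~\ref{thm:lb2}}
Fix a policy $\pi$. By Proposition~\ref{prop:fluid} and the optimality of $\tl$, we have $\sum_er_e'(\tl_e)(\E\lambda_e(\bX)-\tl_e)\le0$. We apply Taylor's theorem, count each trip at both of its ends, and then use Cauchy--Schwarz and Lemma~\ref{lem:fluct}:
\begin{align*}
\tR-R(\pi)&\ge\frac\ell2\sum_i\sum_{e\ni i}\frac{\E(\lambda_e(\bX)-\tl_e)^2}{\phi_e}\ge\frac\ell2\sum_i\frac1{\Phi_i}\Big(\sum_{e\ni i}\E|\lambda_e(\bX)-\tl_e|\Big)^2\\
&\ge\sum_i\frac{2\ell\Lambda_i^2}{\Phi_i(2s_i+1)^2}\ge\frac{\ell\theta}2\sum_i\frac{\Lambda_i}{(1+s_i)^2}.
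\end{align*}
The vector $\E\bX$ is feasible in \eqref{eq:G}, so the last sum is at least $G$. \qed

\subsection{Proof of Corollary~\ref{cor:char}}
The first claim follows from Theorems~\ref{thm:smooth} and~\ref{thm:lb2}. With unlimited parking, $\sigma_i(c_i)=c_i$. H\"older's inequality gives $G\ge(\sum_i\Lambda_i^{1/3})^3/(m+n)^2$. Taking $c_i$ proportional to $\Lambda_i^{1/3}$ gives $G\le(\sum_i\Lambda_i^{1/3})^3/m^2$. These bounds differ by a factor of at most four, because $m\ge n$. \qed

\section{Proof of Theorem~\ref{thm:static}: Static Fluid Prices}\label{app:static}
We use a standard averaging principle.

\begin{lemma}\label{lem:avg}
Let a finite set be partitioned into blocks, and let $Q$ and $Q'$ be generators on it. Suppose that $Q$ has no transitions between blocks and is irreducible on each block $B$, with stationary law $\nu_B$. Suppose that the averaged chain on blocks, with rates $\sum_{x\in B,\,y\in B'}\nu_B(x)Q'(x,y)$, is irreducible with stationary law $\omega$. Then any stationary laws $\pi_M$ of $MQ+Q'$ converge to $\sum_B\omega(B)\nu_B$ as $M\to\infty$.
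\end{lemma}
\begin{proof}
A limit point $\pi$ satisfies $\pi Q=0$, so it is a mixture of the $\nu_B$. Since $Q\mathbf 1_B=0$, we have $\pi_MQ'\mathbf 1_B=0$ for every block $B$. In the limit, this says that the mixture weights are stationary for the averaged chain.
\end{proof}

Fix $K\ge2$. A \emph{rooted network} $H$ is a strongly connected directed graph with balanced positive rates $\phi$ and a distinguished root. For $\alpha,\gamma\in(0,1]$, we define a chain $H(\alpha,\gamma)$ in which each non-root node holds between $0$ and $K$ vehicles. An arc $e$ between non-root nodes moves a vehicle at rate $\phi_e$. An arc out of the root adds a vehicle at rate $\alpha\phi_e$, and an arc into the root removes one at rate $\gamma\phi_e$. Moves out of an empty node or into a full node are suppressed.

This chain is irreducible. Indeed, we can empty the nodes in increasing order of distance to the root, and then fill them as desired in decreasing order of distance from the root. The \emph{profile} of a non-root node $v$ is the pair $(\alpha_v,\gamma_v)=(\PP(X_v>0),\PP(X_v<K))$ in steady state.

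For $\xi>0$, let $g_\xi$ be the law on $\{0,\dots,K\}$ with $g_\xi(x)$ proportional to $\xi^x$. Its profile $(\alpha(\xi),\gamma(\xi))$ satisfies $\alpha(\xi)=\xi\gamma(\xi)$. Let $\mathcal A$ be the closure of the set of all profiles that occur in the chains $H(\alpha(1),\gamma(1))$, and let
\[
\Xi=\{\xi>0:(\alpha(\xi),\gamma(\xi))\in\mathcal A\}.
\]
We first show that $\inf\Xi=0$, and then pass to a closed network.

\emph{Step 1 (Attaching a network).} We claim that if $(\alpha,\gamma)\in\mathcal A$ is positive, then every profile in $H'(\alpha,\gamma)$ lies in $\mathcal A$, for every rooted network $H'$. Profiles in $H'(\alpha,\gamma)$ are continuous in $(\alpha,\gamma)$. So we may assume that $(\alpha,\gamma)$ is the profile of a node $v$ in some $H(\alpha(1),\gamma(1))$. Multiply the rates of $H$ by $M$, and identify the root of $H'$ with $v$. The result is a rooted network. Apply Lemma~\ref{lem:avg}, with blocks indexed by the stocks at the non-root nodes of $H'$. The averaged chain is $H'(\alpha,\gamma)$, which proves the claim.

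If $H'$ has one non-root node, joined to the root at rate one in both directions, then the stationary law of $H'(\alpha,\gamma)$ is $g_{\alpha/\gamma}$. Hence $1\in\Xi$, and
\begin{equation}\label{eq:leaf}
\alpha/\gamma\in\Xi\quad\text{for every positive }(\alpha,\gamma)\in\mathcal A.
\end{equation}

\emph{Step 2 (A triangle lowers the stock).} Let $H_t$ have root $o$ and two other nodes $u$ and $v$. Join $o$ to each of them at rate one in both directions, and add rate $t\ge0$ along the cycle $o\to u\to v\to o$. Fix $\xi>0$ and write $(\alpha,\gamma)=(\alpha(\xi),\gamma(\xi))$. Let $T_t(\xi)=\alpha_v/\gamma_v$ in the chain $H_t(\alpha,\gamma)$. We show that $T_t(\xi)<\xi$ for small $t>0$.

Denote the stocks at $u$ and $v$ by $x$ and $y$. The generator has the form $Q_0+tQ_1$. Here $Q_0$ describes two independent, identical birth and death chains, and it is reversible for $\pi_0=g_\xi\otimes g_\xi$. As $Q_0$ is irreducible, the stationary law has an expansion $\pi_t=\pi_0\cdot(1+tf+O(t^2))$ with $\E_{\pi_0}f=0$. Comparing terms of order $t$ and using reversibility gives $-Q_0f=F$, where $F=(\pi_0Q_1)/\pi_0$.

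Let $A(x)=\mathbf 1\{x>0\}$ and $B(x)=\mathbf 1\{x<K\}$, and put $\bar A=A-\alpha$ and $\bar B=B-\gamma$. Adding the contributions of the three arcs of the cycle, we find
\begin{align*}
F(x,y)&=\big[\gamma A(x)-\alpha B(x)\big]+\big[B(x)A(y)-A(x)B(y)\big]+\big[\alpha B(y)-\gamma A(y)\big]\\
&=\bar B(x)\bar A(y)-\bar A(x)\bar B(y).
\end{align*}
Since $K\ge2$, the functions $1,A,B$ are linearly independent, so $F\not\equiv0$. Thus $f$ is not constant, and
\[
\kappa:=\tfrac12\E_{\pi_0}[fF]=\tfrac12\E_{\pi_0}[f\cdot(-Q_0f)]>0.
\]
The function $F$ is antisymmetric, and under $\pi_0$ it has conditional mean zero given either coordinate. The operator $Q_0$ commutes with swapping the coordinates and with both conditional expectations, and its kernel consists of the constants. So $f$ has the same two properties. Consequently, $\alpha_v=\alpha+O(t^2)$ and
\[
\pi_t(x>0,\ y<K)=\alpha\gamma+t\,\E_{\pi_0}\big[f\,\bar A(x)\bar B(y)\big]+O(t^2)=\alpha\gamma-\kappa t+O(t^2).
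\]
Flow balance at $v$ reads $\alpha\gamma_v+t\,\pi_t(x>0,y<K)=(1+t)\gamma\alpha_v$. Therefore
\[
\gamma\alpha_v-\alpha\gamma_v=t\big[\pi_t(x>0,\ y<K)-\gamma\alpha_v\big]=-\kappa t^2+O(t^3),
\]
and so $T_t(\xi)<\alpha/\gamma=\xi$ for small $t>0$.

\emph{Step 3 (Iteration).} By Step 1 and \eqref{eq:leaf}, each $T_t$ maps $\Xi$ into $\Xi$. Suppose that $\xi_*=\inf\Xi>0$, and choose $t$ with $T_t(\xi_*)<\xi_*$. Since $T_t$ is continuous, $T_t(\xi)<\xi_*$ for some $\xi\in\Xi$, which is a contradiction. Thus $\inf\Xi=0$. As $\alpha(\xi)\to0$ when $\xi\to0$, there is a rooted network $H$ with a node $v$ such that $\PP(X_v>0)<\varepsilon/2$ in $H(\alpha(1),\gamma(1))$.

\emph{Step 4 (Closing the network).} Replace the root of $H$ by $N$ new stations, with a trip of rate $M$ between every ordered pair of them. One new station inherits the arcs of the root. Give every station $K$ docks, and let $m=\lfloor nK/2\rfloor$, where $n$ is the total number of stations. The rates $\phi$ are balanced. Consider the chain that accepts every request allowed by \eqref{eq:block}.

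We apply Lemma~\ref{lem:avg}, with blocks indexed by the stocks at the old stations. For large $N$, every vector of old stocks is possible, and it leaves $NK/2+O(1)$ vehicles at the new stations. Within a block, the fast chain is irreducible and has symmetric rates, so its stationary law is uniform. This is the law of $N$ independent uniform variables on $\{0,\dots,K\}$ conditioned on their sum. By the local central limit theorem, the stock at a given new station converges in law to $g_1$ as $N\to\infty$, in every block. So the rates of the averaged chain converge to those of the irreducible chain $H(\alpha(1),\gamma(1))$, and its stationary law converges as well. Taking first $N$ and then $M$ large, we obtain a closed network in which $\PP(X_v>0)<\varepsilon/2$ under every stationary law.

Finally, pick a trip $e_0$ out of $v$ and set $r_{e_0}(\lambda)=\lambda/\phi_{e_0}$. On all other trips, set $r_e(\lambda)=\eta\lambda$ with $\eta=\varepsilon/(2\sum_e\phi_e)$. All rewards are strictly increasing and $\phi$ is balanced, so $\tl=\phi$ is the unique fluid optimum, and $\tR\ge1$. The static fluid policy is the chain just analyzed. Its reward is at most $\PP(X_v>0)+\varepsilon/2<\varepsilon\le\varepsilon\tR$. \qed

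\end{document}
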